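\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\ga}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\gz}{\mathfrak{z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\title{Infinite Dimensional Multiplicity Free Spaces:\\
A Short Proof for Limits of Compact Commutative Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(G,K)$ be a direct limit of compact Gelfand pairs $(G_n,K_n)$. For the
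classical symmetric spaces, and for several nonsymmetric series, J.~A.~Wolf
proved that the regular representation of $G$ on $\varinjlim L^2(G_n/K_n)$ is a
multiplicity free discrete direct sum of irreducible representations. We give one
short argument that covers all direct systems of compact Gelfand pairs. First we
observe that each irreducible space of functions on $G_n/K_n$ extends into an
irreducible space of functions on $G_{n+1}/K_{n+1}$. With Schur's Lemma this gives
the decomposition, without roots, classification or branching rules. Then we
identify Wolf's limit spaces among ours and read off their highest weights.
\end{abstract}

\section{Introduction}

A compact group $G$ and a closed subgroup $K$ form a Gelfand pair, and $G/K$ is
called commutative, when no irreducible representation of $G$ occurs twice in
$L^2(G/K)$. The compact riemannian symmetric spaces are the basic examples; see
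\cite{W2007}. An increasing union $G/K=\bigcup G_n/K_n$ of commutative spaces
usually carries no invariant probability measure. One can still define $L^2(G/K)$
as a direct limit of the Hilbert spaces $L^2(G_n/K_n)$ and ask how it decomposes.
\medskip

Wolf studied this question in \cite{W2008}. His main theorem \cite[\S3]{W2008}
concerns the classical series of compact symmetric spaces. It says that
$L^2(G/K)$ is a multiplicity free discrete direct sum of direct limits of
irreducible representations, and it lists their highest weights. By two further
methods he treated several nonsymmetric series \cite[\S\S5,\,7]{W2008}, where he
also considered a space $\cA(G/K)$ of regular functions and its uniform closure
$\cC(G/K)$. He expressed the hope that his branching rules could be avoided, and he
left other series undecided.
\medskip

Those proofs start by determining the irreducible summands of each $L^2(G_n/K_n)$.
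The point of this note is that the decomposition of the limit needs no such
knowledge. Restriction of functions from $G_{n+1}/K_{n+1}$ to $G_n/K_n$ has dense
image. So every summand on the smaller space lies in the restriction of a single
summand on the larger one, and Schur's Lemma does the rest.
\medskip

We first set up a criterion, in Section \ref{sec2}. We then apply it, in Section
\ref{sec3}, to an arbitrary direct system of compact Gelfand pairs. Our
construction involves a choice, and the result holds for every choice. In Section
\ref{sec4} we exhibit the choice that gives Wolf's Hilbert space for symmetric
spaces. This completes the proof of his main theorem, which is Theorem
\ref{symm} below. Section \ref{sec5}, which is not needed for that theorem, does the
same for his nonsymmetric series. Finally we summarize.
\medskip

The notion of alignment in Section \ref{sec2}, and a criterion based on it, are due
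to Wolf, who credits discussions with Penkov \cite[\S2]{W2008}. Our proof of the
criterion uses compression to finite levels, a standard device for direct limit
groups; compare \cite{Ol1990}. Extension maps inverse to restriction appear in
\cite[\S5]{W2008} and \cite{W2009}. In \cite{W2009} they are built from a
compatibility hypothesis on the $K_n$--fixed vectors, which is then checked in
special cases. Lemma \ref{extend} shows that for compact pairs such maps always
exist; we have not found this in the literature. The shortest earlier treatment of
symmetric spaces that we know is by ``propagation'' \cite{OW2009, DOW2011}. We take
from it the nested numbering of simple roots, which, like the Cartan--Helgason
Theorem, enters here only when the constituents are named. We do not need the
formal degrees, orthogonality relations or spherical functions of
\cite{W2008}, and we use no result of these four papers.

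\section{Direct Limits of Multiplicity Free Representations}\label{sec2}

Let $G=\bigcup G_n$ be an increasing union of groups. Let $V_n$ be a unitary
$G_n$--module that is the algebraic direct sum of mutually inequivalent finite
dimensional irreducible submodules. We call these the \emph{summands} of $V_n$.
They are mutually orthogonal, and every submodule is a sum of some of them.

\begin{defn}
A sequence of injective $G_n$--maps $\nu_n:V_n\to V_{n+1}$ is {\bf aligned} if
$\nu_n$ sends each summand of $V_n$ into a summand of $V_{n+1}$. Different summands
may go into the same one.
\end{defn}

Fix an aligned sequence. By Schur's Lemma, $\nu_n$ multiplies the norm on each
summand by a positive constant. The images of different summands are inequivalent
$G_n$--modules, hence orthogonal. Dividing by the constants therefore gives
equivariant isometries $\zeta_n:V_n\to V_{n+1}$. Put
$$
V=\varinjlim\,(V_n,\nu_n),\qquad
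\cH=\text{the Hilbert space completion of }\varinjlim\,(V_n,\zeta_n).
$$
Every summand begins a chain of summands $E_n\to E_{n+1}\to\cdots$. Identify two
chains if they meet, and let $\cI$ be the set of classes. For $I\in\cI$ choose a
chain $\{E_{I,n}\}$ in $I$ and put $E_I=\varinjlim E_{I,n}$. A limit of irreducible
modules such as this is called \emph{lim--irreducible}. Along a chain $\nu_n$ and
$\zeta_n$ differ by nonzero scalars, so they give isomorphic limits. Thus we may
view $E_I$ as a submodule of either $V$ or $\cH$. Let $\cH_I$ be its closure in
$\cH$.

\begin{thm}\label{criterion}
We have $V=\bigoplus_{I\in\cI}E_I$, and $\cH$ is the orthogonal Hilbert sum of the
$\cH_I$. The $G$--modules $E_I$ are irreducible and mutually inequivalent, and so
are the unitary representations of $G$ on the $\cH_I$.
\end{thm}

\begin{proof}
Every summand lies in some $E_I$, and for $I\ne J$ the summands $E_{I,n}$ and
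$E_{J,n}$ are distinct at every level. This gives both decompositions. Any two
vectors of $E_I$ lie in a common $E_{I,n}$, so $E_I$ is irreducible.

Let $T:E_I\to\cH_J$ be a linear $G$--map, and let $P_n$ be the orthogonal
projection of $\cH_J$ onto $E_{J,n}$. By Schur's Lemma the $G_n$--map
$P_nT|_{E_{I,n}}$ is zero if $I\neq J$ and is a scalar if $I=J$. Since $P_n\to1$
strongly, the same is true of $T$. This applies to any $G$--map $E_I\to E_J$, and to
the restriction of any bounded $G$--map $\cH_I\to\cH_J$. The remaining assertions
follow.
\end{proof}

\section{Limit Theorem for Compact Gelfand Pairs}\label{sec3}

Let $(G_n,K_n)$ be compact Gelfand pairs with $G_n\subset G_{n+1}$ and
$K_n=G_n\cap K_{n+1}$. Then $M_n=G_n/K_n$ is a closed subset of $M_{n+1}$, and
$G/K=\bigcup M_n$. Write $o$ for the base point and $\cA(M_n)$ for the space of
$G_n$--finite continuous functions on $M_n$. By the Peter--Weyl Theorem it is dense
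in $C(M_n)$ and in $L^2(M_n)$. By the Gelfand property we can take $V_n=\cA(M_n)$
in Section \ref{sec2}.

\begin{defn}
A {\bf system of extensions} is an aligned sequence of $G_n$--maps
$\nu_n:\cA(M_n)\to\cA(M_{n+1})$ such that $(\nu_nf)|_{M_n}=f$ for all $f$.
\end{defn}

\begin{lem}\label{extend}
A system of extensions always exists.
\end{lem}

\begin{proof}
Let $E$ be a summand of $\cA(M_n)$. By the theorems of Tietze and Peter--Weyl, the
restrictions to $M_n$ of the summands of $\cA(M_{n+1})$ span a dense subspace of
$C(M_n)$. So one of them, say $E'|_{M_n}$, is not orthogonal to $E$. Being a
submodule of $\cA(M_n)$, it contains $E$. By complete reducibility the restriction
map $E'\to E'|_{M_n}$ has a $G_n$--equivariant right inverse. Use it to define
$\nu_n$ on $E$.
\end{proof}

Given a system of extensions, the isometries $\zeta_n$ extend to $L^2(M_n)$, and we
define
$$
\cA(G/K)=\varinjlim\,(\cA(M_n),\nu_n),\qquad
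L^2(G/K)=\varinjlim\,(L^2(M_n),\zeta_n),
$$
the second limit being taken among Hilbert spaces. The elements of $\cA(G/K)$ are
functions on $G/K$, and $G$ acts on them by left translation. Let $\cC(G/K)$ be the
space of their uniform limits. Theorem \ref{criterion} now reads as follows.

\begin{thm}\label{general}
For every direct system of compact Gelfand pairs as above, and every system of
extensions, the regular representations of $G$ on $\cA(G/K)$, $\cC(G/K)$ and
$L^2(G/K)$ are multiplicity free discrete direct sums of lim--irreducible
representations. The sum is algebraic for $\cA(G/K)$, dense for $\cC(G/K)$, and an
orthogonal Hilbert sum for $L^2(G/K)$. \qed
\end{thm}

To obtain a particular system of extensions we will use the following observation.
Suppose that $f'$ lies in a summand of $\cA(M_{n+1})$, generates an irreducible
$G_n$--module, and has $f=f'|_{M_n}\ne0$. Then restriction maps that module
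isomorphically onto a summand $E$ of $\cA(M_n)$, and we may take its inverse as
$\nu_n|_E$. We call this \emph{extension along} $f\mapsto f'$.

\section{Highest Weights for Symmetric Spaces}\label{sec4}

The direct systems of \cite[\S3]{W2008} are the following, with the usual block
embeddings and with $p=p_n$, $q=q_n$.
\begin{equation}\label{list}
\begin{gathered}
\text{The group manifolds } SU(n),\ Spin(2n+1),\ Spin(2n),\ Sp(n);\\
SU(n)/SO(n),\quad SU(2n)/Sp(n),\quad SO(2n)/U(n),\quad Sp(n)/U(n);\\
\frac{SU(p+q)}{S(U(p)\times U(q))},\quad \frac{SO(p+q)}{SO(p)\times SO(q)},\quad
\frac{Sp(p+q)}{Sp(p)\times Sp(q)}.
\end{gathered}
\end{equation}
Their limits are Wolf's thirteen spaces: the two spin series have the same limit,
and each Grassmann series has two kinds of limit, of finite or infinite rank.
Theorem \ref{general} applies to all of them. It remains to name the constituents.
\medskip

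Let $\fg_n=\gk_n+\gs_n$ be the decomposition under the involution $\theta$. Let
$\ga_n\subset\gs_n$ be maximal abelian, of dimension $r_n$, with centralizer
$\gm_n$ in $\gk_n$. Let $\Sigma_n$ be the system of restricted roots $\alpha$ for
which $2\alpha$ is not a root. As in \cite{W2008} we pass to a cofinal subsequence.
We arrange that $\fg_n$ is semisimple, $M_n$ is simply connected, and the
$\Sigma_n$ all have the same type $A$, $B$, $C$ or $D$. We also arrange that
$q_n-p_n$ is nonnegative and nondecreasing (exchanging $p$ and $q$ if necessary),
and that $n$ has constant parity in $SO(2n)/U(n)$.

In the standard matrix realizations \cite[Ch.~X]{H1978}, $\ga_n$ is $\R^{r_n}$, or
the trace zero hyperplane of $\R^{r_n+1}$ in type $A$, and $\Sigma_n$ is the
standard root system of its type. Our conditions on $q_n-p_n$ and on parity let us
form $\ga_{n+1}$ by adding coordinates that occupy only new rows and columns. Let
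$\gz_n\subset\ga_{n+1}$ consist of the elements whose old coordinates are zero, or
in type $A$ are equal. Then
\begin{equation}\label{levi}
\ga_{n+1}=\ga_n\oplus\gz_n,\qquad[\gz_n,\fg_n]=0,\qquad
\Sigma_n=\{\alpha\in\Sigma_{n+1}\mid\alpha(\gz_n)=0\}.
\end{equation}
This is all that we use about the list (\ref{list}).
\medskip

Order the roots lexicographically, with $\gz_n$ taking precedence over $\ga_n$. If
a sum of two positive roots vanishes on $\gz_n$ then both of them do, so simple
roots of $\Sigma_n$ stay simple in $\Sigma_{n+1}$. Fix any such nested simple
systems $\{\psi_1,\dots,\psi_{r_n}\}$, and let $\gn_n\subset(\fg_n)_\C$ be the sum
of the positive restricted root spaces. By (\ref{levi}),
$\gm_n\subset\gm_{n+1}$ and $\gn_n\subset\gn_{n+1}$. Also $\gz_n$ is orthogonal to
$\fg_n=[\fg_n,\fg_n]$, so the coroots $\psi_k^\vee$ do not depend on $n$. Define
$\xi_{j,n}\in i\ga_n^*$ by $\xi_{j,n}(\psi_k^\vee)=2\delta_{jk}$ for
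$j,k\leqq r_n$. Then $\xi_{j,n+1}|_{\ga_n}=\xi_{j,n}$ for $j\leqq r_n$, because both
have the same values on a basis.

Let $\cI_n$ be the set of $r_n$--tuples $I=(i_j)$ of nonnegative integers, embedded
in $\cI_{n+1}$ by appending zeros, and put $\xi_{I,n}=\sum i_j\xi_{j,n}$. The
Cartan--Helgason Theorem \cite[Ch.~V, Theorem 4.1]{H1984} says that $\cA(M_n)$ has
exactly one summand $E_{I,n}$ for each $I\in\cI_n$, that its highest weight is
$\xi_{I,n}$, and that $\gm_n$ annihilates its highest weight vector. Consequently
\begin{equation}\label{line}
\begin{aligned}
&\text{the functions in $\cA(M_n)$ of $\ga_n$--weight $\xi_{I,n}$ annihilated by
$\gn_n$}\\
&\text{form a line, the highest weight line of $E_{I,n}$.}
\end{aligned}
\end{equation}

The next inequality is known (compare \cite{C1988}). Its proof uses the Cartan
embedding.

\begin{lem}\label{max}
A highest weight vector $f\in E_{I,n}$ satisfies $|f|\leqq|f(o)|$ on $M_n$.
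\end{lem}

\begin{proof}
Let $\pi$ be the representation on $E_{I,n}$ and $v$ a unit highest weight vector.
The function
$$
\Phi(gK_n)=\langle\pi(g)^{-1}v,\ \pi(\theta g)^{-1}v\rangle
$$
belongs to $\cA(M_n)$, and $|\Phi|\leqq1=\Phi(o)$. For $X\in(\fg_n)_\C$, with
$\overline X$ its conjugate over $\fg_n$,
$$
(X\Phi)(gK_n)=\langle\pi(g)^{-1}Xv,\ \pi(\theta g)^{-1}v\rangle
+\langle\pi(g)^{-1}v,\ \pi(\theta g)^{-1}(\theta\overline X)v\rangle.
$$
The map $X\mapsto\theta\overline X$ preserves $\gn_n$ and is the identity on
$i\ga_n$. So $\Phi$ is annihilated by $\gn_n$ and has weight $2\xi_{I,n}$. The same
holds for $f^2$. By (\ref{line}), $f^2=f(o)^2\,\Phi$.
\end{proof}

Let $f_{I,n}\in E_{I,n}$ be the highest weight vector with $f_{I,n}(o)=1$. For
$I\in\cI_n$ the function $f_{I,n+1}$ is annihilated by $\gm_n+\gn_n$ and has
$\ga_n$--weight $\xi_{I,n}$. So it generates an irreducible $G_n$--module, and by
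(\ref{line}) it restricts to $f_{I,n}$. Extension along $f_{I,n}\mapsto f_{I,n+1}$
is therefore a system of extensions, whose chains are the $\{E_{I,n}\}_n$.

The resulting $\zeta_n$ is an equivariant isometry $E_{I,n}\to E_{I,n+1}$ that takes
highest weight vectors to highest weight vectors. This determines it up to a scalar
of modulus one on each summand, and such scalars do not affect the limit. The map
$\psi'_{n+1,n}$ that defines $L^2(G/K)$ in \cite[\S3]{W2008} has the same
description, so the two Hilbert spaces agree. Theorem \ref{general} now gives
Wolf's theorem.

\begin{thm}\label{symm}
For each direct system in {\rm(\ref{list})}, the left regular representation of $G$
on $L^2(G/K)$ is the multiplicity free discrete direct sum $\sum_{I\in\cI}\pi_I$,
where $\cI=\bigcup\cI_n$. Here $\pi_I$ is the lim--irreducible representation on the
completion of $\varinjlim E_{I,n}$. It is irreducible, with highest weight
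$\xi_I=\sum i_j\xi_j$. The same decomposition holds for $\cA(G/K)$ and $\cC(G/K)$.
\qed
\end{thm}

By Lemma \ref{max} the functions $f_{I,n}$ are bounded by $1$, so $\cC(G/K)$ is a
Banach space in these cases.

\begin{rem}
For $\cC(G/K)$ the sum is understood to be dense, as it is in \cite{W2008}, where
the proofs are carried out on $\cA(G/K)$. One cannot ask for continuous
projections. On the sphere $S^\infty$ the elements
$N^{-1}\sum_{j=2}^{N+1}(x_1+ix_j)^\ell$ of the constituent of degree $\ell$ converge
uniformly to $x_1^\ell$, and $x_1$ is a uniform limit of polynomials in $x_1^3$.
\end{rem}

\section{Highest Weights for Nonsymmetric Pairs}\label{sec5}

The nonsymmetric Gelfand pairs of \cite[\S\S5--7]{W2008} are
\begin{equation}\label{list2}
\begin{aligned}
&\text{(a) }SU(p+n)/(SU(p)\times SU(n))=U(p+n)/(SU(p)\times U(n)),\ n>p,\\
&\text{(b) }SU(2n+1)/Sp(n),\qquad\text{(c) }SO(2n+1)/U(n),\\
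&\text{(d) }Sp(n)/(U(1)\times Sp(n-1)),\\
&\text{(e) }(Sp(n)\times S)/(Sp(n-1)\times S_{diag}),\ S=U(1)\text{ or }Sp(1),
\end{aligned}
\end{equation}
together with two copies of (d) in which an extra factor acts trivially. In (b) we
follow the definition of $K_n$ in \cite[\S4]{W2008} as the stabilizer of
$\sum e_{2\ell}\wedge e_{2\ell+1}$. It is written $U(1)\times Sp(n)$ there, but in
$SU(2n+1)$ the stabilizer is $Sp(n)$, and the groups $U(1)\cdot Sp(n)$ are not
nested. In (a) we work with $U(p+n)$, which does not change the summands.

Theorem \ref{general} already covers these systems. Wolf extends a highest weight
polynomial by keeping its formula \cite[\S7]{W2008}, and we now check that this is
always possible. Let $W_n$ be the sum of the standard complex modules of the
factors of $G_n$ and of their duals. We use two classical facts \cite{We1946}.
\medskip

(i) Every irreducible representation of $G_n$ is generated by a highest weight
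vector $w\in W_n^{\otimes d}$, for some $d$, that is a tensor product of wedge
products of standard weight vectors. For $m\geqq n$ the same $w$ is a highest weight
vector for $G_m$, and its weight is the old one padded with zeros. (For $U(p+n)$ the
new basis vectors, and the zeros, go between the positive and negative entries of
the weight.)
\medskip

(ii) The first fundamental theorem: for a unitary or symplectic group, the
invariant multilinear forms on copies of the standard module and its dual are
spanned by products of the invariant bilinear pairings.
\medskip

In each case of (\ref{list2}) we have $K_n=F\times K_n'$ and $W_n=W'\oplus W_n''$.
Here $F$ is a fixed compact group that acts only on the fixed space $W'$, and $K_n'$
is a unitary or symplectic group that acts only on $W_n''$, by copies of its
standard module and its dual. By (ii), a $K_n$--invariant multilinear form on $W_n$
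is a linear combination of products of $F$--invariant forms on $W'$ with pairings on
$W_n''$. The same expression extends it to a bounded $K$--invariant multilinear form
on $\bigcup W_m$.

\begin{thm}\label{nonsymm}
Each direct system in {\rm(\ref{list2})} has a system of extensions for which
$\cA(G/K)$ consists of bounded functions and the constituents in Theorem
{\rm\ref{general}} are highest weight representations. Their highest weights are
those that occur in the $\cA(M_n)$, padded with zeros.
\end{thm}

\begin{proof}
Let $E$ be a summand of $\cA(M_n)$, and let $w$ generate a copy of $E$ as in (i).
Evaluation at $o$ is a $K_n$--invariant linear form on that copy. Extend it by zero
on an invariant complement in $W_n^{\otimes d}$, and then to a bounded
$K$--invariant form $u$ as above. The function $f(gK)=u(g^{-1}w)$ is bounded on
$G/K$, and $f|_{M_n}$ generates $E$. For every $m\geqq n$, the restriction
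$f|_{M_m}$ is a nonzero highest weight vector for each of $G_n,\dots,G_m$. Extension
along $f|_{M_m}\mapsto f|_{M_{m+1}}$ thus gives a chain that begins with $E$.
Distinct weights remain distinct when padded, so chains through distinct summands
of one level never meet. Proceed by induction on $n$, starting a new chain at each
summand that is not yet on one.
\end{proof}

\begin{rem}\label{infinite}
Wolf also lists $SU(p+q)/(SU(p)\times SU(q))$ with $p<q$ both tending to infinity.
Theorem \ref{general} applies, and the highest weights are found as follows. Order
the basis of $\C^p\oplus\C^q$ as $e_1,\dots,e_p,e'_q,\dots,e'_1$, and let $\omega_j$
be the fundamental weights. By \cite[Tabelle 1]{Kr1979} the highest weights that
occur are the $k\omega_p+\mu$ and their duals, where $k\geqq0$ and $\mu$ is a sum of
weights $\omega_j+\omega_{p+q-j}$ with $j\leqq p$. These $\mu$ are the highest
weights for the Grassmann manifold $U(p+q)/(U(p)\times U(q))$. The proof above
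applies to that manifold and gives bounded highest weight functions $h_\mu$ on its
limit. The upper left $p\times p$ minor $\delta(g)$ of $g^{-1}$ is a highest weight
function of weight $\omega_p$. It is bounded by $1$ and compatible with
restriction. Now use the $\delta^kh_\mu$ and their complex conjugates in place of
$f$.
\end{rem}

\section{Summary}

\underline{Limits of compact Gelfand pairs.}
Whenever $K_n=G_n\cap K_{n+1}$, the spaces $\cA(G/K)$, $\cC(G/K)$ and $L^2(G/K)$ can
be constructed, and they are multiplicity free discrete direct sums of
lim--irreducible representations (Theorem \ref{general}). This includes the
variations with enlarged $K_n$ in the last section of \cite{W2008}, as long as that
equality is kept. It also includes series that were left undecided there, such as
$SO(2n)/SU(n)$ with $n$ odd and
$$
(Sp(a_n)\times Sp(b_n))/(Sp(a_n-1)\times Sp(1)\times Sp(b_n-1)).
$$

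\underline{Highest weights.}
For the thirteen limits of symmetric spaces, Theorem \ref{symm} gives Wolf's Hilbert
space and his list of constituents. For his nonsymmetric series the constituents are
described by Theorem \ref{nonsymm} and Remark \ref{infinite}.
\medskip

\underline{What remains open.}
For a general direct system we have not singled out a preferred system of
extensions. Nor have we decided whether one can always be chosen so that the
functions in $\cA(G/K)$ are bounded.

\end{document}
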